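# Spin Dephasing in the Strong Collision Frame

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended strong collision approximation of Bauer and Nadler aims to describe spin dephasing over the whole motion regime with matrices of fixed size. We show that for restricted diffusion its worst spin echo error equals one at every order, and we construct an approximation without this defect. Its base functions are carried along with the mean local phase of the strong collision process. The resulting finite system converges to the Bloch-Torrey solution uniformly in time, diffusion coefficient and pulse sequence. For free induction and spin echo decay in a field without critical points, an order $O(\ln^6(1/\epsilon))$ gives accuracy $\epsilon$ over the whole motion regime, in any space dimension.

## I. Introduction

Spins that diffuse through an inhomogeneous field lose their phase coherence, and the resulting signal carries information on pore size, vessel size and susceptibility. The decay is simple in the motional narrowing limit and in the static dephasing limit. A sample with a broad distribution of sizes contains both limits and everything between them. One therefore wants an approximation whose accuracy does not depend on the motion regime.

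The strong collision (SC) approximation [1] replaces the true dynamics by a process that returns to equilibrium at a single rate. Bauer and Nadler [2] developed it into a hierarchy, the extended strong collision (ESC) approximation, in which $n$ base functions receive their own rates. They tested the two lowest orders but gave no error bound. They also observed that the ESC spin echo departs from the exact one towards the static limit.

Other methods have related limitations. The matrix formalism [3–5] converges for given parameters, but needs more and more modes as the gradient grows [6]. Exact solutions are tied to special geometries [7]. The local linear field approximation [8] requires slow diffusion. The Gaussian local phase approximation [9] and models of harmonic confinement [10] are closures of fixed order. We know of no finite-dimensional approximation with an error bound that is uniform over all times and motion regimes.

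The aim of this paper is to provide one. We use the SC process to predict the local phase, remove that phase from the magnetization, and expand only the remainder. Removing the *static* phase is a classical device [11], also used in computations for periodic media (see [6]). Transformed bases are common in the reduction of transport problems [12]. The new points are that a phase relaxing at the SC rate serves in all regimes at once, and that this can be proved in the presence of walls.

Section II fixes the setting. Section III establishes the limits of time-independent approximations, introduces the new one, and states its error bounds. Section IV treats the two models of Ref. [2], and Sect. V discusses the results. The convergence proofs are given in the appendices.

## II. Formal Description of Dephasing by Restricted Diffusion

The spins diffuse in a bounded connected domain $X\subset\mathbb R^d$ with a smooth reflecting wall. We write $\langle u\rangle$ for the volume average, $\langle u|v\rangle=\langle u^*v\rangle$ and $\|u\|^2=\langle u|u\rangle$. The generator is $\mathbf R=-\beta L$, where $\beta$ is the diffusion coefficient and $L=-\nabla^2$. The orthonormal eigenfunctions of $L$ are $e_0=1,e_1,\dots$, with eigenvalues $0=l_0<l_1\le\dots$.

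The precession frequency $\omega(x)$ is real and smooth on $\bar X$, with $\langle\omega\rangle=0$. We set
$$G=|\nabla\omega|^2,\qquad \psi=L^{-1}\omega,\qquad\langle\psi\rangle=0 .$$
Two conditions on the field will be used:

- **(H0)** $G>0$ almost everywhere. This holds for every nonconstant analytic field.
- **(H1)** $G>0$ on $\bar X$. Examples are a linear gradient in any pore, and the dipole field of a capillary in the surrounding annulus.

A pulse sequence is a real, piecewise smooth function $g(t)$ of arbitrary amplitude. A refocusing pulse is a change of its sign. The local magnetization obeys
$$\partial_tm=(-\beta L+ig(t)\,\omega)\,m,\qquad m(0)=1,\tag{1}$$
and the signal is $M=\langle m\rangle$. The choice $g=1$ gives the free induction decay. Since $L$ is real and self-adjoint, the same solution determines the spin echo [2]:
$$M_{SE}(2t)=\|m(t)\|^2 .\tag{2}$$
The Feynman-Kac formula and the energy identity give
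$$|m|\le1,\qquad \beta\int_0^\infty\|\nabla m\|^2dt\le\tfrac12 .\tag{3}$$

We also use a result of Coti Zelati and Gallay (Ref. [13], Theorems 1.1 and 1.2). Under (H1) and for $g=1$,
$$\|m(t)\|\le C\exp[-c\min(\beta^{1/3},\beta^{-1})\,t]\quad\text{for all }\beta,t>0.\tag{4}$$
Throughout, $C$ and $c$ are positive constants that never depend on $\beta$, $t$ or $g$.

## III. The Strong Collision Frame and its Convergence

### A. Limits of Time-Independent Approximations

An ESC generator is a finite sum of orthogonal projectors multiplied by relaxation rates. Its self-consistency equations are homogeneous, so the rates scale with $\beta$. It therefore has the form $\beta\mathbf D$ with $\mathbf D$ bounded, self-adjoint and nonpositive.

**Theorem 1.** *Assume (H1) and $g=1$.*

*(a) For every such $\mathbf D$, hence for every order and base of the ESC approximation,*
$$\sup_{\beta,t}|M_{SE}^{\mathbf D}(t)-M_{SE}(t)|=1 .$$
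*The mean relaxation times $T_2=\int_0^\infty M_{SE}\,dt$ satisfy $T_2^{\mathbf D}/T_2\ge c_{\mathbf D}\,\beta^{-2/3}$ for $\beta\le1$.*

*(b) If $m(t)$ stays within distance $1/2$ of a subspace $V$ for all $t$, then $\dim V\ge c\beta^{-1/3}$. This holds even if $V$ is adapted to $\beta$.*

*Proof.* (a) The energy identity gives $M^{\mathbf D}_{SE}(t)\ge e^{-\beta\|\mathbf D\|t}$. At $t=\beta^{-1/2}$ this tends to one as $\beta\to0$, whereas $M_{SE}$ tends to zero by Eq. (4). Integrating both bounds gives the statement on $T_2$.

(b) The difference $u=m-e^{i\omega t}$ satisfies
$$\tfrac12\partial_t\|u\|^2=-\beta\,\mathrm{Re}\langle\nabla u|\nabla u+\nabla e^{i\omega t}\rangle\le\tfrac14\beta t^2\langle G\rangle .$$
Thus $\|u\|\le1/4$ for $t\le c\beta^{-1/3}$. At these times the projection of $e^{i\omega t}$ onto $V$ has squared norm at least $7/16$. By (H1) the distribution of $\omega$ has a bounded density. Plancherel's theorem then gives $\int|\langle f|e^{i\omega t}\rangle|^2dt\le C\|f\|^2$. Summing over an orthonormal base of $V$ yields $c\beta^{-1/3}\le C\dim V$. ∎

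Part (b) applies to the matrix formalism and to any other expansion in a time-independent base.

### B. The Strong Collision Frame Approximation

In an SC process with rate $\lambda$, the spins found at $x$ at time $t$ have the mean phase $\theta(t)\omega(x)$, where
$$\dot\theta=g-\lambda\theta,\qquad\theta(0)=0 .\tag{5}$$
We take $\lambda=\mu\beta$ with a fixed $\mu>0$, and define the diffusion weighting
$$b(t)=\beta\int_0^t\theta^2\,dt' .$$

Let $V$ be spanned by real orthonormal functions $f_0=1,f_1,\dots,f_n$ in the Sobolev space $H^1$. The *strong collision frame (SCF) approximation* of order $n$ is
$$m_V=e^{i\theta\omega}\,w_V,\qquad w_V=\sum_{j=0}^na_j(t)f_j .\tag{6}$$
Projection of Eq. (1) onto the moving functions $e^{i\theta\omega}f_j$ gives
$$\dot{\mathbf a}=\beta\left[-\mathsf L+i\theta(\mu\mathsf W-\mathsf J)-\theta^2\mathsf G\right]\mathbf a,\qquad a_j(0)=\delta_{j0}.\tag{7}$$
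The matrices are equilibrium averages, which are computed once:
$$\begin{aligned}\mathsf L_{jk}&=\langle\nabla f_j\cdot\nabla f_k\rangle,&\mathsf W_{jk}&=\langle f_j\,\omega f_k\rangle,\\ \mathsf J_{jk}&=\langle\nabla\omega\cdot(f_k\nabla f_j-f_j\nabla f_k)\rangle,&\mathsf G_{jk}&=\langle f_j\,Gf_k\rangle .\end{aligned}$$
The signal and, for $g=1$, the spin echo are
$$M_V(t)=\sum_ja_j\langle f_je^{i\theta\omega}\rangle,\qquad M_{SE,V}(2t)=\sum_j|a_j(t)|^2 .\tag{8}$$

Equation (7) is an ESC approximation with a moving base. Let $\Pi_t$ project onto $e^{i\theta\omega}V$, and replace $\mathbf R$ by $\Pi_t\mathbf R\Pi_t-\Lambda(1-\Pi_t)$, with the first term understood as a quadratic form. The difference $u$ between the resulting magnetization and $m_V$ is driven by $i\lambda\theta(1-\Pi_t)\omega m_V$. Hence $\partial_t\|u\|^2\le\lambda^2\theta^2\max\omega^2/(2\Lambda)$, and Eq. (7) is the limit $\Lambda\to\infty$.

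The static limit is exact at every order. At order zero,
$$M_{[0]}(t)=\langle e^{i\theta\omega}\rangle\,e^{-\langle G\rangle b(t)},\qquad M_{SE,[0]}(2t)=e^{-2\langle G\rangle b(t)} .\tag{9}$$
These have the correct motional narrowing rate $\langle\omega\psi\rangle/\beta$ under the self-consistency condition
$$\mu^2=\langle G\rangle/\langle\omega\psi\rangle .\tag{10}$$
If $V$ contains $\omega$ and $\psi$, that limit is correct for every $\mu$ (Appendix E). The theorems below hold for any fixed $\mu>0$.

### C. Error Bounds over the Whole Motion Regime

We measure the worst error of the local magnetization:
$$E_{\rm all}(V)=\sup_{g,\beta,t}\|m-m_V\|,\qquad E(V)=\sup_{\beta,t}\|m-m_V\|\Big|_{g=1}.$$
The signal of every pulse sequence is then reproduced within $E_{\rm all}$. The free induction decay is reproduced within $E$, and the spin echo within $2E$.

#### 1. Arbitrary pulse sequences

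**Theorem 2.** *Assume (H0). Let $V_1\subset V_2\subset\dots$ contain the constants and have a union that is dense in $H^1$. Then*
$$\lim_{k\to\infty}E_{\rm all}(V_k)=0 .$$
*If (H1) holds and $V$ contains $e_0,\dots,e_n$, then $E_{\rm all}(V)\le C\,l_{n+1}^{-1/60}$.*

Any complete base will do, for example polynomials or finite elements. Eigenfunctions are not required.

#### 2. Free induction and spin echo decay

For these two decays the convergence is faster, particularly in a base built from moments of the phase. Put $\beta=1$, take $g$ constant, and expand
$$e^{-i\theta\omega}m=\sum_{k\ge0}g^kw_k(x,t).$$
Then $i^{-k}k!\,w_k$ is the $k$-th local moment of the deviation of the phase from its SC mean, at unit amplitude. These functions require only field-free propagation. With $\vartheta(t)=(1-e^{-\mu t})/\mu$, $m_0=1$, and $m_k(0)=0$ for $k\geq1$,
$$\partial_tm_k=-Lm_k+i\omega\,m_{k-1},\qquad w_k=\sum_{j=0}^k\frac{(-i\vartheta\omega)^j}{j!}\,m_{k-j}.$$
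For positive integers $A$ and $N$ we define the *moment base*
$$V^{(N)}=\mathrm{span}\left\{\omega,\ \psi,\ G^k,\ w_k\big(\cdot\,,e^{j/(2AN^2)}\big)\ :\ 0\le k\le AN^3,\ |j|\le8AN^3\right\}.\tag{11}$$
It does not depend on $\beta$.

**Theorem 3.** *Assume (H1).*

*(a) If $V$ contains $e_0,\dots,e_n$, then $E(V)\le C_\kappa\,l_{n+1}^{-\kappa}$ for every $\kappa<1/4$.*

*(b) There is an $A$, depending only on $X$, $\omega$ and $\mu$, such that*
$$\dim V^{(N)}\le CN^6,\qquad E(V^{(N)})\le Ce^{-cN}.$$

At order $n$ the moment base thus has the error $C\exp(-cn^{1/6})$ for all $\beta$ and $t$. The exponent $1/6$ does not depend on the space dimension. Section IV B shows that the threshold $1/4$ in (a) cannot be raised.

## IV. Applications

### A. Anderson-Weiss Model

This model is diffusion in a harmonic potential [2]. Here $\omega=x$, $L=-\partial_x^2+x\partial_x$, and averages are taken with the standard Gaussian weight. The domain is unbounded, but Eqs. (5)–(10) still apply. One has $G=1$ and $\psi=\omega$, so Eq. (10) gives $\lambda=\beta$.

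Substitution into Eq. (1) shows that the order zero magnetization $e^{i\theta x-b}$ is the exact solution for every pulse sequence. In particular, Eq. (9) reproduces the known decays
$$M(t)=\exp[-t/\beta+(1-e^{-\beta t})/\beta^2],\qquad M_{SE}(2t)=M(t)^2e^{\theta(t)^2}.$$
In contrast, the argument of Theorem 1(a), applied with this explicit echo, gives a worst error of one for the ESC approximation of any order.

### B. Restricted Diffusion in a Linear Gradient Field

#### 1. The lowest order

Let $X=(-1/2,1/2)$ and $\omega=x$. Then $G=1$, $\psi=x/8-x^3/6$ and $\langle\omega\psi\rangle=1/120$, so $\lambda=\sqrt{120}\,\beta$. With $\theta=(1-e^{-\lambda t})/\lambda$ we obtain
$$M_{[0]}(t)=\frac{\sin(\theta/2)}{\theta/2}\,e^{-b(t)},\qquad M_{SE,[0]}(2t)=e^{-2b(t)},$$
$$b(t)=\frac1{120\beta}\left[t-\frac{3-4e^{-\lambda t}+e^{-2\lambda t}}{2\lambda}\right].$$
This echo has the form known from harmonic confinement [10]. At echo time $t$ it approaches $e^{-\beta t^3/12}$ for slow diffusion and $e^{-t/(120\beta)}$ for fast diffusion. By Eqs. (A4), (C3), (E1) and (E2), its error tends to zero in both limits, uniformly in $t$.

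The $\Omega$-base of Ref. [2] consists here of the polynomials in $x$. It is complete, so by Theorem 2 it yields uniform convergence once it is placed in the SC frame.

#### 2. Sharpness of the rate in the eigenfunction base

Suppose Theorem 3(a) held on this interval with some $\kappa>1/4$. Then $w=e^{-i\theta x}m$ would be bounded in a Sobolev space of order greater than $1/2$, uniformly in $\beta$ and $t$. These functions would therefore be equicontinuous.

Let $\beta\to0$ with $2\beta t^3=\gamma^2$ fixed. By Eq. (E2), $w$ tends to the real constant $e^{-\gamma^2/6}$ in norm, and hence uniformly. On the other hand $t-\theta\to0$ and $\beta t\to0$, so the Feynman-Kac formula gives at the wall
$$w(-\tfrac12,t)\to\mathbb E\exp\Big(i\gamma\int_0^1|W_u|\,du\Big),$$
where $W$ is a standard Brownian motion. This limit is not real for small $\gamma>0$, a contradiction.

## V. Summary and Discussion

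Slow diffusion allows the magnetization to develop oscillations of wave number $\beta^{-1/3}$ before it decays. A bounded generator damps them too weakly, and a fixed base cannot represent them. The SC phase absorbs these oscillations. Because it saturates after a time $1/\lambda$, it also remains appropriate when diffusion is fast.

The proofs follow this picture. While the diffusion weighting $b$ is moderate, the magnetization in the SC frame is regular and a finite base resolves it. Once $b$ is large, both the exact and the approximate magnetization are small. Neither statement involves the diffusion coefficient or the shape of the pulse sequence.

Compared with Ref. [2], the worst spin echo error at order $n$ drops from one to $C\exp(-cn^{1/6})$. The nonlinear equations for the rates are no longer needed, and convergence extends to all pulse sequences. The price is a linear system with time-dependent coefficients in place of a closed Laplace transform.

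The bounds concern absolute errors, so they do not control the relative error of very small signals. We have not evaluated the constants or tested the method numerically, and we do not claim that the exponents $1/60$ and $1/6$ are optimal. The proofs cover reflecting diffusion with a single field profile. Jump processes, permeable walls and gradients of changing direction are not treated.

## Appendix A: Stability in the Strong Collision Frame

The substitution $t\to\beta t$, $g\to g/\beta$ leaves $\theta$ and $b$ unchanged. In all appendices we therefore set $\beta=1$. Free induction then corresponds to an arbitrary constant $g>0$. We fix $B\ge1$ and a time $T$ with $b(T)\le B$.

Put $w=e^{-i\theta\omega}m$ and $\nabla_\theta=\nabla+i\theta\nabla\omega$. The functions $u=w$ and $u=w_V$ satisfy
$$\langle\varphi|\dot u\rangle+a_\theta(\varphi,u)=0,\qquad a_\theta(\varphi,u)=\langle\nabla_\theta\varphi|\nabla_\theta u\rangle-i\mu\theta\langle\varphi|\omega u\rangle,\tag{A1}$$
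for all $\varphi$ in $H^1$ and in $V$, respectively. In particular their norms do not increase. Since $\langle\varphi|\omega u\rangle=\langle\nabla\psi\cdot\nabla(\varphi^*u)\rangle$, we have
$$a_\theta(\varphi,u)=\langle\nabla\varphi|\nabla u\rangle+\theta\langle\nabla\varphi|\mathbf F_1u\rangle+\theta\langle\varphi|\mathbf F_2\cdot\nabla u\rangle+\theta^2\langle\varphi|Gu\rangle,\tag{A2}$$
with $\mathbf F_1=i\nabla(\omega-\mu\psi)$ and $\mathbf F_2=-i\nabla(\omega+\mu\psi)$. Hence $|a_\theta(\varphi,u)|\le C\mathcal N(\varphi)\mathcal N(u)$, where
$$\mathcal N(u)=\|\nabla u\|+|\theta|\,\|u\| .$$

**Lemma 1.** *Let $(u,U)$ be $(w,H^1)$ or $(w_V,V)$. Let $v(t)\in U$ be continuous and piecewise continuously differentiable in norm. Suppose that its residual $r(\varphi)=\langle\varphi|\dot v\rangle+a_\theta(\varphi,v)$ obeys $|r(\varphi)|\le r_0\|\varphi\|+r_1\mathcal N(\varphi)$ on $U$. Then on $[t_0,T]$*
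$$\|u-v\|\le\|(u-v)(t_0)\|+2\int_{t_0}^Tr_0\,dt+C\Big(B\int_{t_0}^Tr_1^2\,dt\Big)^{1/2}.\tag{A3}$$

*Proof.* For $y=v-u$ we have $\tfrac12\partial_t\|y\|^2+\|\nabla_\theta y\|^2=\mathrm{Re}\,r(y)$. Also $\mathcal N(y)\le\|\nabla_\theta y\|+C|\theta|\|y\|$. Therefore
$$\partial_t\|y\|^2\le\tfrac12r_1^2+2(r_0+C|\theta|r_1)\|y\| .$$
Integrate, solve the quadratic inequality for $\sup\|y\|$, and apply the Cauchy-Schwarz inequality to $\int|\theta|r_1dt$. ∎

Later times need no separate analysis. Since both norms are nonincreasing,
$$\sup_{t\ge0}\|w-w_V\|\le\sup_{t\le T}\|w-w_V\|+2\|m(T)\| .\tag{A4}$$
We apply this with $b(T)=B$. If $b$ never reaches $B$, the estimates on $[0,T]$ hold for every $T$ and the last term is not needed.

## Appendix B: Regularity at Moderate Diffusion Weighting

Let $\|u\|_s=\|(1+L)^{s/2}u\|$. We use the following standard facts [14]. This norm is equivalent to the Sobolev norm of order $s$ for $-1/2<s<3/2$. For $|s|<1/2$, multiplication by a smooth function is bounded in it, and $\|\nabla u\|_s\le C\|L^{(1+s)/2}u\|$.

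Define $\mathcal N_s(u)=\|L^{(1+s)/2}u\|+|\theta|\|u\|_s$. Equation (A2) then gives
$$|a_\theta(\varphi,u)|\le C\,\mathcal N_{-s}(\varphi)\,\mathcal N_s(u),\qquad0\le s<1/2.\tag{B1}$$

**Lemma 2.** *For $0<s<1/2$ and every pulse sequence,*
$$\sup_{t\le T}\|w\|_s^2\le C_sB^s,\qquad\int_0^T\mathcal N_s(w)^2dt\le C_sB^{1+s}.$$

*Proof.* We first bound $\mathbf v=\nabla w$ by Bernstein's method. In the interior $\dot w=\nabla_\theta^2w+i\mu\theta\omega w$. The derivative $\partial_kw$ obeys the same equation with the source
$$2i\theta\,\nabla\partial_k\omega\cdot\nabla_\theta w+i\theta(\nabla^2\partial_k\omega+\mu\partial_k\omega)\,w .$$
With $\mathcal H=\partial_t-\nabla^2$ and $|w|\le1$ it follows that
$$\mathcal H|w|^2=-2|\nabla_\theta w|^2,\qquad\mathcal H|\mathbf v|^2\le-2|\nabla_\theta\mathbf v|^2+C|\theta||\mathbf v|(1+|\nabla_\theta w|).$$

Let $\delta(x)$ be the distance from the wall. On the ball of radius $r=\delta(x_0)/2$ about $x_0$, put $\chi=(r^2-|x-x_0|^2)/r$. The functions $\chi$, $\nabla\chi$ and $\nabla^2(\chi^2)$ are bounded independently of $x_0$. We use $|\nabla|\mathbf v|^2|\le2|\mathbf v||\nabla_\theta\mathbf v|$ to absorb the cross term, and then $|\mathbf v|^2\le2|\nabla_\theta w|^2+C\theta^2$. For every $K>0$ this gives
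$$\begin{aligned}\mathcal H(\chi^2|\mathbf v|^2)&\le C|\mathbf v|^2+C|\theta|\,\chi|\mathbf v|(1+|\nabla_\theta w|)\\&\le(C_1+K)|\nabla_\theta w|^2+C\theta^2(1+\chi^2|\mathbf v|^2/K),\end{aligned}$$
with $C_1\ge1$ and $C$ independent of $K$.

Choose $K=C_1B$. Then $F=K+K|w|^2+\chi^2|\mathbf v|^2$ satisfies $\mathcal HF\le C\theta^2F/K$. Moreover $F\le2K$ at $t=0$ and on the surface of the ball. The maximum principle gives $F\le2Ke^{CB/K}$, so that
$$|\nabla w(x,t)|\le C\sqrt B/\delta(x).$$
Together with $|w|\le1$ this implies
$$|w(x)-w(x')|\le C\min\{1,\sqrt B\,|x-x'|/\delta(x)\}.$$
Consequently
$$\iint\frac{|w(x)-w(x')|^2}{|x-x'|^{d+2s}}\,dx'dx\le CB^s\int\delta(x)^{-2s}dx .$$
The last integral is finite for $s<1/2$, which proves the first claim.

For the second claim take $\varphi=L^sw$ in Eq. (A1). This is allowed by density, because $w\in H^2$, $\dot w\in L^2$ and Eq. (B1) holds. Estimating the last three terms of Eq. (A2) gives
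$$\tfrac12\partial_t\|L^{s/2}w\|^2+\|L^{(1+s)/2}w\|^2\le C|\theta|\,\|w\|_s\|L^{(1+s)/2}w\|+C\theta^2\|w\|_s^2 .$$
Hence $\int_0^T\mathcal N_s(w)^2dt\le C\int_0^T\theta^2\|w\|_s^2dt\le CB^{1+s}$. ∎

## Appendix C: Decay at Large Diffusion Weighting

Commutator estimates of the following kind are familiar from enhanced dissipation in shear flows [13], including certain time-modulated flows [15]. We need a version that holds for every $g$.

**Lemma 3.** *Under (H0), for each $\epsilon>0$ there is a $B_\epsilon$, independent of $g$, such that $b(T)>B_\epsilon$ implies $\|m(T)\|^2<\epsilon$. Under (H1),*
$$\|m(T)\|\le C\,b(T)^{-1/10}.\tag{C1}$$

*Proof.* Suppose $\|m(T)\|^2\ge\epsilon$. Solve $\dot p=Lp+ig\omega p$ backwards from $p(T)=m(T)$. Then $|p|\le1$, and $\langle p|m\rangle=\|m(T)\|^2$ at all times. The quantity $D^2=\|\nabla p\|^2+\|\nabla m\|^2$ satisfies $\int_0^TD^2dt\le1$.

Choose a smooth $\eta$ with $0\le\eta\le1$, compactly supported in $X\cap\{G>0\}$, such that $\langle1-\eta\rangle\le\epsilon/2$. Put
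$$\mathbf Z=\eta\nabla\omega/G,\qquad y=\langle p|\eta m\rangle,\qquad z=\langle p|\mathbf Z\cdot\nabla m\rangle .$$
Then $|y|\ge\epsilon/2$, $|z|\le\|\mathbf Z\|D$ and $z(0)=0$. Using $\mathbf Z\cdot\nabla\omega=\eta$ and integrating by parts, we find
$$\dot y=\langle\nabla p|m\nabla\eta\rangle-\langle p\nabla\eta|\nabla m\rangle,\qquad\dot z=igy+k,$$
$$k=\langle p|(\nabla^2\mathbf Z)\cdot\nabla m\rangle+2\sum_j\langle\partial_jp|(\partial_j\mathbf Z)\cdot\nabla m\rangle .$$
Thus $|\dot y|\le2\|\nabla\eta\|D$ and $|k|\le\|\nabla^2\mathbf Z\|D+2\max|\nabla\mathbf Z|\,D^2$.

Solving for the pulse sequence gives
$$ig=\partial_t(z/y)+z\dot y/y^2-k/y .$$
By Eq. (5), $\theta=\mathcal K*g$ with $\mathcal K(t)=e^{-\mu t}$. Therefore
$$i\theta=z/y+\mathcal K*\left(-\mu z/y+z\dot y/y^2-k/y\right).$$
Convolution with $\mathcal K$ maps both $L^1(0,T)$ and $L^2(0,T)$ into $L^2(0,T)$, with bounds independent of $T$. It follows that
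$$\sqrt{b(T)}\le\frac C\epsilon\left(\|\mathbf Z\|+\|\nabla^2\mathbf Z\|+\max|\nabla\mathbf Z|\right)+\frac C{\epsilon^2}\|\mathbf Z\|\,\|\nabla\eta\| .\tag{C2}$$
This proves the first claim.

Under (H1), let $\eta$ cut off a wall layer of width $c\epsilon$. Then $\|\mathbf Z\|\le C$, $\|\nabla\eta\|\le C\epsilon^{-1/2}$, $\max|\nabla\mathbf Z|\le C\epsilon^{-1}$ and $\|\nabla^2\mathbf Z\|\le C\epsilon^{-3/2}$. So $b(T)\le C\epsilon^{-5}$, which is Eq. (C1). ∎

For constant $g$ more is true. In the present units Eq. (4) reads $\|m\|\le C\exp[-c\min(g^2,g^{2/3})t]$, and $b\le g^2\min(t^3,t/\mu^2)$. Hence, under (H1),
$$\|m(t)\|\le C\exp[-c\,b(t)^{1/3}].\tag{C3}$$

## Appendix D: Convergence in the Eigenfunction Base and in Complete Bases

Let $\Pi$ project onto $e_0,\dots,e_n$, and put $Q=1-\Pi$ and $h=l_{n+1}^{-1/2}$. We may assume $h\le1$. The residual of $v=\Pi w$ is
$$r(\varphi)=a_\theta(\varphi,\Pi w)-a_\theta(\Pi\varphi,w)=a_\theta(Q\varphi,w)-a_\theta(\varphi,Qw).$$
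We have $\mathcal N_{-s}(Q\varphi)\le h^s\mathcal N(\varphi)$ and $\mathcal N(Qw)\le h^s\mathcal N_s(w)$. By Eq. (B1) we may therefore take $r_0=0$ and $r_1=Ch^s\mathcal N_s(w)$. Also $\|Qw\|\le h^s\|w\|_s$. If $V$ contains $e_0,\dots,e_n$, Lemmas 1 and 2 give
$$\sup_{t\le T}\|w-w_V\|\le C_s\,h^sB^{1+s/2},\qquad0<s<1/2 .\tag{D1}$$

*Proof of Theorem 3(a).* Combine Eqs. (A4), (C3) and (D1) with $B=C\ln^3(2/h)$, where $C$ is sufficiently large, and $2\kappa<s<1/2$. ∎

*Proof of Theorem 2.* For the rate, combine Eqs. (A4), (C1) and (D1) with $s=9/20$ and $B=h^{-1/3}$. The error is at most $C(h^{1/24}+h^{1/30})\le Cl_{n+1}^{-1/60}$.

For a general base, fix $B$, $n$ and $\varepsilon>0$. For large $k$, the space $V_k$ contains functions $\tilde e_j$ of mean zero with $\|e_j-\tilde e_j\|_1\le\varepsilon$ for $1\le j\le n$. Set
$$c_j=\langle e_j|w\rangle,\qquad\rho=\sum_{j=1}^nc_j(e_j-\tilde e_j),\qquad v=\Pi w-\rho\in V_k .$$
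Then $\rho(0)=0$, $\|\rho\|\le C_n\varepsilon$ and $\mathcal N(\rho)\le C_n\varepsilon\,\mathcal N(w)$. Equation (A1) gives $|\dot c_j|\le C_n(1+|\theta|)\mathcal N(w)$. Since $\langle\rho\rangle=0$, Poincaré's inequality yields
$$|\langle\varphi|\dot\rho\rangle|\le C_n\varepsilon\,\mathcal N(w)\mathcal N(\varphi).$$
So $r_1$ increases by at most $C_n\varepsilon\,\mathcal N(w)$. By Eq. (3), $\int_0^T\mathcal N(w)^2dt\le CB$. The bound (D1) therefore increases by at most $C_n\varepsilon B$.

Now choose $B$ by Lemma 3 to make the last term of Eq. (A4) small. Then choose $n$, and finally $\varepsilon$. None of these choices depends on $g$. ∎

## Appendix E: Convergence in the Moment Base

We prove Theorem 3(b). Let $g$ be constant, $N$ large, $V=V^{(N)}$ and $b(T)=B=N^3$. By Eqs. (A4) and (C3), it suffices to show that $\|w-w_V\|\le Ce^{-cN}$ on $[0,T]$. We distinguish three ranges of $g$.

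### 1. Fast diffusion: $g\le e^{-N}$

Take
$$v=e^{-\Gamma t}(1+u),\qquad u=i(g\psi-\theta\omega),\qquad\Gamma=g^2\langle\omega\psi\rangle .$$
Then $v\in V$ and $\|u\|_1\le Cg$. In $e^{\Gamma t}r(\varphi)$, the terms of first order in $g$ add up to $i(g-\mu\theta-\dot\theta)\langle\varphi|\omega\rangle=0$. Those of third order are bounded by $Cg^3\|\varphi\|$. Those of second order are
$$\langle\varphi|\theta^2G-\Gamma\rangle+\theta\langle\nabla\varphi|\mathbf F_1u\rangle+\theta\langle\varphi|\mathbf F_2\cdot\nabla u\rangle .$$
For $\langle\varphi\rangle=0$ they are bounded by $Cg^2\|\nabla\varphi\|$. For $\varphi=1$ they equal
$$(g-\mu\theta)\left(\theta\langle\omega^2\rangle-g\langle\omega\psi\rangle\right)=O(g^2e^{-\mu t}).$$
Hence $r_0=C(g^3+g^2e^{-\mu t})e^{-\Gamma t}$ and $r_1=Cg^2e^{-\Gamma t}$ are admissible. Lemma 1 gives
$$\|w-v\|+\|w_V-v\|\le Cg\sqrt B,\tag{E1}$$
which is at most $Ce^{-cN}$. This step uses only that $V$ contains $1$, $\omega$ and $\psi$.

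### 2. Slow diffusion: $g\ge e^N$

Here $T\le CNg^{-2/3}\le1$. We compare with the local linear field solution [8], $v=e^{-bG}$. By (H1), $\|v\|_1\le C$.

In the residual, $\dot v$ cancels the last term of Eq. (A2). The first and third terms are bounded by $C\mathcal N(\varphi)$. By the Sobolev facts of Appendix B with $s=\pm1/3$, the second is bounded by
$$C|\theta|\,\|L^{1/3}\varphi\|\le C|\theta|\left(T^{-1/3}\|\varphi\|+T^{1/6}\|\nabla\varphi\|\right).$$
Lemma 1 gives
$$\|w-e^{-bG}\|\le CB\,T^{1/6}.\tag{E2}$$

The Taylor polynomial of $e^{-bG}$ of degree $AN^3$ lies in $V$. By Cauchy's estimate, its error and the $b$-derivative of its error are at most $2^{-AN^3}e^{CN^3}$ in $H^1$. For large $A$, Lemma 1 therefore gives Eq. (E2) for $w_V$ as well, up to an additional $Ce^{-N}$. Finally $BT^{1/6}\le Ce^{-cN}$.

### 3. Intermediate motion: $e^{-N}\le g\le e^N$

Now $T\le e^{3N}$. Up to $t_0=e^{-2N}$ we have $b\le e^{-4N}$. Lemma 1 with $v=1$ and $r_1=C|\theta|$ shows that $w$ and $w_V$ are both within $Ce^{-N}$ of $1$ there. On $[t_0,T]$ we interpolate on a logarithmic grid, as is done in the theory of reduced bases [16].

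*Analytic continuation.* Consider the complex time $t=re^{i\alpha}$ with $|\alpha|\le1/2$, and the complex amplitude $zg$ with $|z|\le3$. Put
$$\theta=zg\vartheta(t),\qquad\theta_0=g\vartheta(r),\qquad\xi=|\alpha|+|z-1| .$$
Since $|\partial_\alpha\vartheta|\le re^{-\mu r/2}\le\vartheta(r)$, we have $|\theta-\theta_0|\le C\xi\theta_0$.

Define $a_\theta$ for complex $\theta$ by the polynomial (A2), and expand it about $\theta_0$. The number $\langle u|\omega u\rangle=\langle\nabla\psi\cdot\nabla|u|^2\rangle$ is real and bounded by $C\|u\|\|\nabla_{\theta_0}u\|$. Therefore
$$\begin{aligned}\mathrm{Re}[e^{i\alpha}a_\theta(u,u)]&\ge\cos\alpha\,\|\nabla_{\theta_0}u\|^2-C\xi\theta_0\|u\|\|\nabla_{\theta_0}u\|-C\xi^2\theta_0^2\|u\|^2\\&\ge\tfrac12\|\nabla_{\theta_0}u\|^2-C\xi^2\theta_0^2\|u\|^2 .\end{aligned}\tag{E3}$$
The energy identity along the ray then gives
$$\|w(re^{i\alpha};zg)\|\le\exp[C\xi^2b(r)].\tag{E4}$$

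Let $S$ be the complex neighborhood of radius $1/N$ of the interval $[-2N,\ln T+1]$ in the variable $\ln t$. Concavity of $\vartheta$ gives $b(qr)\le q^3b(r)$ for $q\ge1$. So $b(r)\le CN^3$ on $S$ and on the neighborhood of twice that radius.

On $S$ we also have $|t|^{-1},\theta_0\le e^{CN}$. We bound the gradient by Eq. (E3), using $|a_\theta(w,w)|\le\|w\|\|\dot w\|$ and Cauchy's estimate for $\dot w$. This yields, on $S$,
$$\|w(t;g)\|_1\le e^{CN},\qquad\|w(t;zg)\|_1\le e^{CN^3}\quad(|z|=2).\tag{E5}$$

To justify the continuation, apply these estimates first to the solutions of Eq. (7) in the eigenfunction bases. Those solutions are entire in $t$ and $g$, and by Eq. (D1) they converge to $w$ for real arguments. Vitali's theorem transfers the analyticity and the bounds to $w$.

*Truncation.* Let $\tilde w=\sum_{k\le AN^3}g^kw_k$. By Eq. (E5) and Cauchy's estimate in $z$,
$$\|w-\tilde w\|_1\le2^{-AN^3}e^{CN^3}\quad\text{on }S .$$
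For large $A$ this implies $\|\tilde w\|_1\le e^{CN}$ on $S$, with $C$ independent of $A$.

*Interpolation.* Starting at $-2N$, divide the $\ln t$ axis into cells of length $1/(2N)$. Each cell contains $P+1$ of the times in Eq. (11), with $P=AN$, including its endpoints. Let $v$ be the piecewise polynomial interpolant of $\tilde w$ in $\ln t$ at these nodes. It is continuous and takes values in $V$.

On each cell that meets $[\ln t_0,\ln T]$, Cauchy's estimate bounds the $(P+1)$-th derivative of $\tilde w$ by $(P+1)!\,N^{P+1}e^{CN}$. The interpolation error and its first derivative in $\ln t$ are therefore at most $(P+1)N\,2^{-P}e^{CN}$ in $H^1$.

For a sufficiently large fixed $A$, the function $\rho=w-v$ thus satisfies
$$\|\rho\|_1+\|\dot\rho\|\le e^{-5N}\quad\text{on }[t_0,T].$$
The residual of $v$ admits $r_0=\|\dot\rho\|$ and $r_1=C\mathcal N(\rho)$. Since $T\le e^{3N}$, Lemma 1 gives $\|w_V-v\|\le Ce^{-N}$. This completes the proof of Theorem 3(b). ∎
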